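\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{re}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ep}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\ini}{\mathrm{in}}

\begin{document}
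\title{\bf A short proof of the $\mathbf{Re}^{-2/3}$ stability bound for the 3D rotating Boussinesq equations near vertically stratified Couette flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
In a stably rotating and stably stratified fluid, the lift-up growth of perturbations of Couette flow is replaced by oscillation. Huang, Luo, Sun, Wu and Xu used this fact to prove nonlinear stability for the 3D Boussinesq equations with rotation. They allow Sobolev perturbations of size $\mathbf{Re}^{-2/3}(1+\log\mathbf{Re})^{-1-a_0}$, with $a_0>0$, when the Bradshaw--Richardson number exceeds $1/4$. We give a short, self-contained proof of their theorem. We work with the velocity and the temperature themselves, and estimate the nonzero modes one frequency at a time by Duhamel's formula. The zero modes are controlled by a corrected energy, in which one pointwise inequality covers all types of resonance. No symmetrized unknowns, ghost multipliers or dyadic decompositions are needed. The proof also allows $a_0=0$, requires less regularity, and needs only positivity of the Bradshaw--Richardson number in place of the lower bound $1/4$.

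\section{Introduction}

We study the three-dimensional Boussinesq system in a frame rotating about the vertical axis,
\begin{equation}\label{eq:full}
\begin{cases}
\p_tV+V\cdot\na V-\nu\Delta V+\na P+\beta\,\mathrm e_3\times V=\mathsf T\,\mathrm e_3,\\
\p_t\mathsf T+V\cdot\na\mathsf T-\nu\Delta\mathsf T=0,\\
\na\cdot V=0,
\end{cases}
\end{equation}
for $(x_1,y,z)\in\T\times\R\times\T$, where $\T=\R/2\pi\Z$. The unknowns are the velocity $V$, the pressure $P$ and the temperature $\mathsf T$. The rate of rotation is $\beta$, and both the viscosity and the thermal diffusivity equal $\nu=\mathbf{Re}^{-1}\in(0,1]$. For each buoyancy frequency $\alpha>0$ there is a steady state
\[
V_s=(y,0,0),\qquad \mathsf T_s=1+\alpha^2z,\qquad P_s=z+\tfrac12(\alpha^2z^2-\beta y^2).
\]
Writing $V=V_s+u$, $\mathsf T=\mathsf T_s-\alpha\theta$ and $P=P_s+p$, we obtain
\begin{equation}\label{eq:pert}
\begin{cases}
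\p_tu+y\p_{x_1}u-\nu\Delta u+\big((1-\beta)u^2,\ \beta u^1,\ \alpha\theta\big)+\na p=-u\cdot\na u,\\
\p_t\theta+y\p_{x_1}\theta-\nu\Delta\theta-\alpha u^3=-u\cdot\na\theta,\\
\na\cdot u=0,\qquad (u,\theta)|_{t=0}=(u_\ini,\theta_\ini).
\end{cases}
\end{equation}
The competition between shear and rotation is measured by the Bradshaw--Richardson number
\[
B_\beta=\beta(\beta-1).
\]
Throughout the paper we are in the stable regime $B_\beta>0$.

\subsection{Background and motivation}

We write $f_0$ for the average of $f$ in $x_1$ (the zero modes) and $f_{\neq}=f-f_0$ for the rest (the nonzero modes). The transition threshold problem asks for the smallest exponent $\gamma$ such that perturbations of size $\ll\nu^\gamma$ in a given norm stay close to the laminar flow; see \cite{BGM}.

\subsubsection{Homogeneous fluids with and without rotation}

For the 3D Navier--Stokes equations in Sobolev spaces, Bedrossian, Germain and Masmoudi \cite{BGM} proved $\gamma\le3/2$, and Wei and Zhang \cite{WZ} proved $\gamma\le1$. The main obstacle to going further is the lift-up growth of the zero modes. Rotation with $B_\beta>0$ removes this growth and makes the zero modes dispersive. In that setting Huang, Sun and Xu \cite{HSX} obtained $\gamma\le1$, and Coti Zelati, Del Zotto and Widmayer \cite{CDWrot} obtained $\gamma\le8/9$ for data with zero average in $(x_1,z)$. Li, Sun, Wang, Wei and Zhang \cite{LSWWZ} reached $5/6$ on $\T\times\R\times\T$, and every exponent above $2/3$ on $\T\times\R^2$. To control echoes between nonzero modes they use a Fourier multiplier motivated by Knobel's work \cite{Kno} in two dimensions.

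\subsubsection{Stratified fluids}

Without rotation, and with the stratification along $y$, the bound $\gamma\le11/12$ is proved in \cite{CDWstr}. For \eqref{eq:pert}, Huang, Luo, Sun and Xu \cite{HLSX} obtained $\gamma\le14/15$ under an additional integrability assumption on the data.

The work closest to ours is that of Huang, Luo, Sun, Wu and Xu \cite{HLSWX}. They assume $B_\beta>1/4$ and $B_\beta\ne\alpha^2$, and prove stability for perturbations of size $\nu^{2/3}(1+|\log\nu|)^{-1-a_0}$ in $H^{N+1}$, where $N\ge4$ and $0<a_0<1/2$. For the nonzero modes their proof uses three symmetrized unknowns, an energy with a cross term, a truncated stretching multiplier and seven ghost multipliers. For the zero modes it uses a dyadic normal form with four separate near-resonant estimates, and two different energies on two time intervals. Our aim is to prove their theorem without most of this apparatus.

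\subsection{Summary of main results}

We pass to the frame $x=x_1-ty$ that moves with the shear, and set
\[
X=(X^1,X^2,X^3,X^4)=(U,\Theta),\qquad (U,\Theta)(t,x,y,z)=(u,\theta)(t,x+ty,y,z).
\]
The gradient becomes $\na_L=(\p_x,\p_y-t\p_x,\p_z)$, and $\Delta_L=\na_L\cdot\na_L$. For a frequency $\xi=(k,\eta,l)\in\Z\times\R\times\Z$ we put $\eta_L=\eta-kt$ and $\xi_L=\xi_L(t)=(k,\eta_L,l)$. After the pressure is eliminated, \eqref{eq:pert} reads
\begin{equation}\label{eq:X}
\p_tX-\nu\Delta_LX+\cL X+\cB(X,X)=0,\qquad \na_L\cdot U=0,\qquad X(0)=X_\ini:=(u_\ini,\theta_\ini).
\end{equation}
Here $\cB(X',X'')=\mathbb P_L(U'\cdot\na_LX'')$, where $\mathbb P_L$ acts as $I-\na_L\Delta_L^{-1}\na_L\cdot$ on the first three components and as the identity on the fourth. The operator $\cL$ is the Fourier multiplier with symbol
\begin{equation}\label{eq:L}
\begin{gathered}
\cL(t,\xi)X=JX-q\,(\xi_L,0),\qquad q=\frac{(2-\beta)kX^2+\beta\eta_LX^1+\alpha lX^4}{|\xi_L|^2},\\
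JX=\big((1-\beta)X^2,\ \beta X^1,\ \alpha X^4,\ -\alpha X^3\big).
\end{gathered}
\end{equation}
We first describe the linearized flow.

\begin{thm}[\textbf{Linear stability}]\label{thm:lin}
Let $0<\nu\le1$, $\alpha>0$, $B_\beta>0$, $s\ge0$ and $\lambda>0$. Let $X$ solve \eqref{eq:X} without the term $\cB(X,X)$.

$(1)$ The nonzero modes satisfy, with $C=C(\alpha,\beta,\lambda)$,
\[
\|X_{\neq}(t)\|_{H^s}+\jb t\|U^2_{\neq}(t)\|_{H^{s-1}}\le Ce^{-\lambda\nu^{1/3}t}\|(X_\ini)_{\neq}\|_{H^{s+1}}.
\]

$(2)$ There is no lift-up. For $k=0$,
\[
\widehat X(t,\xi)=e^{-\nu|\xi|^2t}\Big(I-\frac{\sin\omega t}{\omega}\cL+\frac{1-\cos\omega t}{\omega^2}\cL^2\Big)\widehat X_\ini(\xi),
\qquad \omega=\omega(\xi):=\sqrt{\frac{\alpha^2\eta^2+B_\beta l^2}{\eta^2+l^2}}.
\]
\end{thm}

The main result is the following.

\begin{thm}[\textbf{Nonlinear stability}]\label{thm:main}
Let $\alpha>0$, $B_\beta>0$ and $B_\beta\ne\alpha^2$. Let $N>5/2$ and $\lambda>0$ be real numbers. There are $\delta,C>0$, depending only on $\alpha,\beta,N,\lambda$, with the following property. If $0<\nu\le1$, $\na\cdot u_\ini=0$ and
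\begin{equation}\label{eq:small}
\ep:=\|u_\ini\|_{H^{N+1}}+\|\theta_\ini\|_{H^{N+1}}\le\frac{\delta\,\nu^{2/3}}{1+|\log\nu|},
\end{equation}
then \eqref{eq:pert} has a unique global strong solution, and this solution obeys the bounds below.

$(1)$ Global stability:
\begin{equation}\label{eq:m1}
\|(U,\Theta)\|_{L^\infty_tH^N}+\nu^{1/6}\|(U_{\neq},\Theta_{\neq})\|_{L^2_tH^N}+\nu^{1/2}\|\na_L(U,\Theta)\|_{L^2_tH^N}\le C\ep.
\end{equation}

$(2)$ Enhanced dissipation and inviscid damping:
\begin{equation}\label{eq:m2}
\|(U_{\neq},\Theta_{\neq})(t)\|_{H^N}+\jb t\|U^2_{\neq}(t)\|_{H^{N-1}}\le C\ep\, e^{-\lambda\nu^{1/3}t}.
\end{equation}

$(3)$ One more derivative for the zero modes:
\begin{equation}\label{eq:m3}
\|(U_0,\Theta_0)\|_{L^\infty_tH^{N+1}}+\nu^{1/2}\|\na(U_0,\Theta_0)\|_{L^2_tH^{N+1}}\le C\ep.
\end{equation}
\end{thm}

\begin{re}
(1) Theorem~\ref{thm:main} contains the main theorem of \cite{HLSWX} (Theorem~1.3 there). To recover it, take $B_\beta>1/4$, an integer $N\ge4$ and $\lambda=\frac1{16}\frac{2\sqrt{B_\beta}-1}{2\sqrt{B_\beta}+1}$. The smallness condition of \cite{HLSWX} implies \eqref{eq:small}. Their bounds for $U^2_{\neq}$ in $H^{N-2}$ and for the zero modes in $H^{N+\sigma}$, $0\le\sigma\le1$, follow from \eqref{eq:m2} and \eqref{eq:m3}.

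(2) As in \cite{HLSWX}, we exclude the case $B_\beta=\alpha^2$, in which $\omega$ is constant. We do not claim that \eqref{eq:small} is optimal.
\end{re}

\subsection{The simplifications in the proof}

$(1)$ \emph{Linear estimate.} For the zero modes it is customary to weight $|U^1|^2$ by $\beta/(\beta-1)$ in the energy \cite{LSWWZ,HLSWX,LZ}. We use the same energy for the nonzero modes. Only the pressure then does any work, and the one non-integrable part of this work is compensated by the weight $w=\min_{0\le\tau\le t}|\xi_L(\tau)|$. Up to a truncation, $w$ is the quantity $mp^{1/4}$ of \cite[Lemma~3.1]{HLSWX}. Reaching it directly removes the symmetrized unknowns, the cross term and the condition $B_\beta>1/4$.

$(2)$ \emph{Nonzero modes.} We take the supremum in time before the $L^2$ norm in frequency, in the manner of Chemin and Lerner \cite{CL}. The echo term can then be integrated in time with all frequencies frozen. This is the calculation that Knobel \cite[Section~2]{Kno} uses as a heuristic; in our norm it is a rigorous estimate, and no echo multiplier is needed. The pointwise bounds on the interaction kernel are streamlined versions of those in \cite[Section~6]{HLSWX}.

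$(3)$ \emph{Coupling.} The energy method for the zero modes does not control a norm of Chemin--Lerner type. We therefore write $X=W+Y$. The part $Y$ carries the data and all interactions involving nonzero modes, and its zero mode is damped artificially at a rate comparable to $\nu^{1/3}$. What the damping removes from $Y$ is fed into the $x$-independent part $W$, as a force in $L^1_tH^{N+1}$. This replaces the two time intervals and the separate estimates of the Reynolds stress in \cite{HLSWX}.

$(4)$ \emph{Zero modes.} Here we keep the central ideas of \cite{HLSWX}: a cubic correction to the energy with a resonance width proportional to the frequency, an energy weight that depends only on the group velocity near space--time resonances, and the use of the phase as a variable of integration. (Normal forms and space--time resonances go back to \cite{Sh,GMS}.) We make two changes. First, we prove the single inequality \eqref{eq:key}, valid for all branches and all admissible ratios $\alpha/\sqrt{B_\beta}$. As a result no interaction coefficient has to be computed, and one trilinear estimate suffices. Second, we divide by a complex shift of the phase instead of cutting off the resonant set. This removes the dyadic decomposition and the viscous remainder.

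\medskip
Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:lin} contains the linear estimates and proves Theorem~\ref{thm:lin}. Section~\ref{sec:main} reduces Theorem~\ref{thm:main} to two propositions, which are proved in Sections~\ref{sec:W} and~\ref{sec:Y}. The energy weight is constructed in Appendix~\ref{app}. No result of the papers cited above is used in the proofs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Implicit constants in $\lesssim$ and $\asymp$ may depend on $\alpha,\beta,\lambda$ and the Sobolev indices, but never on $\nu$ or on time. We write $\jb a=(1+|a|^2)^{1/2}$, $|k,l|=(k^2+l^2)^{1/2}$, $a_+=\max\{a,0\}$ and
\[
\rho=\lambda\nu^{1/3}.
\]
Integrals in $\xi$ include the sums over $k$ and $l$. The Fourier transform is normalized so that $\widehat{fg}=\widehat f*\widehat g$. We ignore the null set $\{\xi=0\}$.

A field $X$ is called \emph{solenoidal} if $\na_L\cdot U=0$, that is, if $\widehat X(t,\xi)$ lies in
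\[
\cV(t,\xi)=\{X\in\mathbb C^4:\ kX^1+\eta_LX^2+lX^3=0\}.
\]
Inviscid damping enters only through two elementary inequalities:
\begin{equation}\label{eq:damp}
|X^2|\le\frac{|k,l|}{|\xi_L|}|X|\quad\text{for }X\in\cV(t,\xi),\qquad\qquad 1+t\le3|\xi||\xi_L|\quad\text{for }k\ne0.
\end{equation}
The first follows from $\eta_L^2|X^2|^2\le|k,l|^2(|X^1|^2+|X^3|^2)$. The second follows from $t\le|\eta|+|\eta_L|$ and $|\xi|,|\xi_L|\ge1$.

\subsection{Functional spaces}

We set $\|f\|_{H^s}=\|\jb\xi^s\widehat f\|_{L^2_\xi}$ and $L^p_TH^s=L^p(0,T;H^s)$. The space $H^s$ is an algebra for $s>3/2$. For functions independent of $x$ it is enough that $s>1$, and then also $\|\widehat f\|_{L^1_\xi}\lesssim\|f\|_{H^s}$. For a function $h(t,\xi)$ we write
\[
\|h\|_{L^2_\xi L^p_T}=\big\|\,\|h(\cdot,\xi)\|_{L^p(0,T)}\big\|_{L^2_\xi},
\]
with the time norm taken first. By the inequalities of Young and Cauchy--Schwarz,
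\begin{equation}\label{eq:young}
\|(\jb\xi^{-r}h)*h'\|_{L^2_\xi}\lesssim\|h\|_{L^2_\xi}\|h'\|_{L^2_\xi},\qquad r>3/2.
\end{equation}

\section{The proof of Theorem~\ref{thm:lin}}\label{sec:lin}

Since $B_\beta>0$, the formula
\[
\jb{X,X'}_*=\frac{\beta}{\beta-1}X^1\overline{X'^1}+\sum_{j=2}^4X^j\overline{X'^j}
\]
defines an inner product on $\mathbb C^4$, with norm $|X|_*\asymp|X|$. The matrix $J$ in \eqref{eq:L} is skew-adjoint for this inner product.

\subsection{Dynamics of nonzero modes}

The estimates of this subsection are stated for all $k$, since we shall also apply them to a damped zero mode. Define
\[
w(t,\xi)=\max\Big\{1,\ \min_{0\le\tau\le t}|\xi_L(\tau)|\Big\}.
\]
For $k\neq0$ the maximum with $1$ has no effect. For $k=0$ we have $w=\max\{1,|\xi|\}\asymp\jb\xi$.

\begin{lem}\label{lem:w}
The weight $w$ satisfies
\begin{gather}
|k,l|\le w\le\min\{\jb\xi,\jb{\xi_L}\},\qquad \max\{|\xi|,|\xi_L|\}\le(1+t)w,\label{eq:w1}\\
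w(t,\xi'+\xi'')\le2w(t,\xi')w(t,\xi'')\quad\text{if }k'k''=0,\label{eq:w2}\\
\p_tw=-\frac{(k\eta_L)_+}{|\xi_L|^2}\,w.\label{eq:w3}
\end{gather}
\end{lem}

\begin{proof}
The first part of \eqref{eq:w1} is clear. The second holds because $\xi_L(\tau)$ moves by at most $|k|t\le tw$ on $[0,t]$. If $k''=0$, then $\xi''_L(\tau)=\xi''$ for all $\tau$, so $w(t,\xi'+\xi'')\le w(t,\xi')+w(t,\xi'')$. Since $w\ge1$, this gives \eqref{eq:w2}.

Finally, \eqref{eq:w3} is trivial for $k=0$. For $k\ne0$ we have $\p_t|\xi_L|=-k\eta_L/|\xi_L|$, and $k\eta_L$ decreases in time. Hence $w=|\xi_L|$ as long as $k\eta_L>0$, and $w$ is constant afterwards.
\end{proof}

\begin{lem}\label{lem:S}
For fixed $\xi$, let $S(t,\tau)$ be the solution operator of $\dot X=-\cL(t,\xi)X$. It maps $\cV(\tau,\xi)$ to $\cV(t,\xi)$, and
\[
w(t,\xi)\,|S(t,\tau)X|\lesssim w(\tau,\xi)\,|X|,\qquad X\in\cV(\tau,\xi),\quad 0\le\tau\le t.
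\]
\end{lem}

\begin{proof}
By \eqref{eq:L}, the quantity $kX^1+\eta_LX^2+lX^3$ is constant along solutions. Suppose that it vanishes. Then $\jb{(\xi_L,0),X}_*=\frac{k}{\beta-1}\overline{X^1}$. Since $J$ is skew-adjoint,
\begin{equation}\label{eq:id}
\begin{aligned}
\frac12\frac{\mathrm d}{\mathrm dt}|X|_*^2&=\frac{k}{\beta-1}\Rea\big(q\,\overline{X^1}\big)\\
&=\frac{k\eta_L}{|\xi_L|^2}\,\frac{\beta}{\beta-1}|X^1|^2+\frac{k}{(\beta-1)|\xi_L|^2}\Rea\Big[\big((2-\beta)kX^2+\alpha lX^4\big)\overline{X^1}\Big]\\
&\le\Big(\frac{(k\eta_L)_+}{|\xi_L|^2}+C\,\frac{|k|\,|k,l|}{|\xi_L|^2}\Big)|X|_*^2.
\end{aligned}
\end{equation}
By \eqref{eq:w3}, the first term in the last bracket cancels when we differentiate $w^2|X|_*^2$. The second is integrable, because $\int_\R|k|\,|k,l|\,|\xi_L|^{-2}\dd t\le\pi$. Gr\"onwall's inequality completes the proof.
\end{proof}

For $k\ne0$ we have $\int_\tau^t|\xi_L|^2\ge(t-\tau)^3/12$. Since $r^3/24\ge2\lambda r-C_\lambda$ for all $r\ge0$, it follows that
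\begin{equation}\label{eq:ed}
\frac\nu2\int_\tau^t|\xi_L|^2\ge2\rho(t-\tau)-C_\lambda,\qquad k\ne0.
\end{equation}
The linearized solution is $\widehat X(t)=e^{-\nu\int_0^t|\xi_L|^2}S(t,0)\widehat X_\ini$. Lemma~\ref{lem:S} and \eqref{eq:ed} give $w|\widehat X(t)|\lesssim e^{-\rho t}\jb\xi|\widehat X_\ini|$ for $k\ne0$. Moreover, by \eqref{eq:damp} and \eqref{eq:w1}, every solenoidal field satisfies
\begin{equation}\label{eq:rec}
|\widehat X|+\frac{\jb t}{\jb\xi}|\widehat X^2|\lesssim w|\widehat X|,\qquad k\ne0.
\end{equation}
This proves part (1) of Theorem~\ref{thm:lin}.

For the nonlinear problem we need a version with a force. Put $\cA(t,\xi)=e^{\rho t}\jb\xi^Nw(t,\xi)$ and
\[
\|Y\|_{\cY_T}=\|\cA\widehat Y\|_{L^2_\xi L^\infty_T}+\nu^{1/6}\|\cA\widehat Y\|_{L^2_\xi L^2_T}+\nu^{1/2}\big\||\xi_L|\cA\widehat Y\big\|_{L^2_\xi L^2_T}.
\]

\begin{lem}\label{lem:duh}
Let $Y$ and $F$ be solenoidal and satisfy $\p_tY-\nu\Delta_LY+\cL Y+2\rho Y_0=F$ on $[0,T]$. If $\cA|\widehat F|\le h_1+\jb{\xi_L}h_2$ with $h_1,h_2\ge0$, then
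\[
\|Y\|_{\cY_T}\lesssim\|Y(0)\|_{H^{N+1}}+\|h_1\|_{L^2_\xi L^1_T}+\nu^{-1/2}\|h_2\|_{L^2_\xi L^2_T}.
\]
\end{lem}

\begin{proof}
Fix $\xi$ and let $d(t)=\rho+\frac\nu2|\xi_L|^2$, so that $d\gtrsim\nu^{1/3}+\nu\jb{\xi_L}^2$. We have
\[
\exp\Big(-\int_\tau^t\big(\nu|\xi_L|^2+2\rho\mathbf 1_{k=0}\big)\Big)\lesssim e^{-\rho(t-\tau)}\exp\Big(-\int_\tau^td\Big).
\]
This is obvious for $k=0$, and it is \eqref{eq:ed} for $k\ne0$. Duhamel's formula and Lemma~\ref{lem:S} therefore give $\cA|\widehat Y|\lesssim\Phi$, where $\Phi$ solves the scalar equation
\[
\dot\Phi+d\,\Phi=h_1+\jb{\xi_L}h_2,\qquad \Phi(0)=\jb\xi^{N+1}|\widehat Y(0,\xi)|.
\]
Multiply by $\Phi$, use $\jb{\xi_L}h_2\Phi\le\frac12d\,\Phi^2+C\nu^{-1}h_2^2$, and integrate in time. The result is
\[
\sup_{[0,T]}\Phi^2+\int_0^Td\,\Phi^2\dd t\lesssim\Phi(0)^2+\|h_1\|_{L^1(0,T)}^2+\nu^{-1}\|h_2\|_{L^2(0,T)}^2.
\]
It remains to integrate in $\xi$.
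\end{proof}

\subsection{Analysis of the zero modes}\label{sec:zerolin}

Let $k=0$, and identify $\xi$ with $(\eta,l)$. Then $\cL(\xi)$ and $\cV(\xi)$ do not depend on time, and the first line of \eqref{eq:id} shows that $\cL(\xi)$ is skew-adjoint on $\cV(\xi)$. For $X\in\cV(\xi)$ write
\begin{equation}\label{eq:v}
(X^2,X^3)=v\,\frac{(l,-\eta)}{|\xi|},\qquad v\in\mathbb C.
\end{equation}
In the coordinates $(X^1,v,X^4)$,
\[
\cL(\xi)=\frac1{|\xi|}\begin{pmatrix}0&(1-\beta)l&0\\ \beta l&0&-\alpha\eta\\ 0&\alpha\eta&0\end{pmatrix}.
\]
This matrix has eigenvalues $0$ and $\pm i\omega(\xi)$. Hence
\begin{equation}\label{eq:spec}
I=\sum_{\sigma\in\{-1,0,1\}}\Pi_\sigma(\xi),\qquad \cL(\xi)\Pi_\sigma(\xi)=-i\sigma\omega(\xi)\Pi_\sigma(\xi)\qquad\text{on }\cV(\xi),
\end{equation}
where the spectral projections $\Pi_\sigma(\xi)$ are orthogonal for $\jb{\cdot,\cdot}_*$. The first and third rows of the matrix show that $v=0$ on the range of $\Pi_0$.

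On the range of $\Pi_\sigma$, the bracket in part (2) of Theorem~\ref{thm:lin} equals $e^{i\sigma\omega t}$. It therefore equals $e^{-t\cL}$, which is an isometry of $\cV(\xi)$. This completes the proof of Theorem~\ref{thm:lin}.\hfill$\square$

\section{The proof of Theorem~\ref{thm:main}}\label{sec:main}

From now on the hypotheses of Theorem~\ref{thm:main} are in force. We look for the solution in the form $X=W+Y$, where $W$ is independent of $x$ and
\begin{align}
\p_tW-\nu\Delta W+\cL W+\cB(W,W)&=2\rho Y_0, & W(0)&=0,\label{eq:W}\\
\p_tY-\nu\Delta_LY+\cL Y+2\rho Y_0&=-\cB(W,Y)-\cB(Y,W)-\cB(Y,Y), & Y(0)&=X_\ini.\label{eq:Y}
\end{align}
Recall that $Y_0$ is the $x$-average of $Y$. The sum of these two equations is \eqref{eq:X}. We measure $Y$ in $\cY_T$, and $W$ in the norm
\[
\|W\|_{\cW_T}=\|W\|_{L^\infty_TH^{N+1}}+\nu^{1/2}\|\na W\|_{L^2_TH^{N+1}}.
\]

The local theory is that of a semilinear parabolic system. On bounded time intervals, $-\Delta_L$ is uniformly elliptic, $\cL$ is bounded on every $H^s$, and $\cB$ is bounded from $H^{N+1}\times H^{N+1}$ to $H^N$. Picard iteration gives a real solenoidal solution of \eqref{eq:W}--\eqref{eq:Y} on a maximal interval $[0,T^*)$, with $W$ independent of $x$ and
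\[
W,Y\in C([0,T];H^{N+1})\cap L^2_TH^{N+2}\qquad\text{for all }T<T^*.
\]
If $T^*<\infty$, the $H^{N+1}$ norm of $(W,Y)$ is unbounded on $[0,T^*)$.

The right side of \eqref{eq:Y} belongs to $L^2_TH^{N+1}$, so $\|Y\|_{\cY_T}$ is finite by Lemma~\ref{lem:duh}. Since $\widehat Y(\cdot,\xi)$ is continuous for almost every $\xi$, dominated convergence shows that $\|Y\|_{\cY_T}$ is continuous in $T$. Its limit as $T\to0$ is at most $\ep$.

\begin{pro}\label{pro:boot}
There are $K\ge2$ and $\delta>0$, depending only on $\alpha,\beta,N,\lambda$, such that under \eqref{eq:small}, for every $T<T^*$,
\[
\|W\|_{\cW_T}+\|Y\|_{\cY_T}\le K\ep\quad\Longrightarrow\quad \|W\|_{\cW_T}+\|Y\|_{\cY_T}\le K\ep/2.
\]
\end{pro}

This follows from the next two propositions, proved in Sections~\ref{sec:W} and~\ref{sec:Y}.

\begin{pro}\label{pro:W}
For every $s>1$ there is $c_0=c_0(\alpha,\beta,s)>0$ with the following property. Let $W\in C([0,T];H^s)\cap L^2_TH^{s+1}$ and $F\in L^1_TH^s$ be real, solenoidal and independent of $x$. Suppose that
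\[
\p_tW-\nu\Delta W+\cL W+\cB(W,W)=F,\qquad \|W\|_{L^\infty_TH^s}\le c_0\nu^{2/3}.
\]
Then
\[
\|W\|_{L^\infty_TH^s}+\nu^{1/2}\|\na W\|_{L^2_TH^s}\lesssim\|W(0)\|_{H^s}+\|F\|_{L^1_TH^s}.
\]
\end{pro}

\begin{pro}\label{pro:Y}
For every $T<T^*$, the solution of \eqref{eq:W}--\eqref{eq:Y} satisfies
\[
\|Y\|_{\cY_T}\lesssim\ep+\nu^{-2/3}(1+|\log\nu|)\big(\|W\|_{\cW_T}+\|Y\|_{\cY_T}\big)\|Y\|_{\cY_T}.
\]
\end{pro}

\begin{proof}[Proof of Proposition~\ref{pro:boot}]
By Proposition~\ref{pro:Y} and \eqref{eq:small}, we have $\|Y\|_{\cY_T}\le C_1\ep+C_1K\delta\|Y\|_{\cY_T}$ for some $C_1\ge1$. So $\|Y\|_{\cY_T}\le2C_1\ep$ if $C_1K\delta\le1/2$. Since $w\asymp\jb\xi$ for $k=0$,
\[
\|2\rho Y_0\|_{L^1_TH^{N+1}}\lesssim\|Y\|_{\cY_T}\int_0^\infty\rho e^{-\rho t}\dd t=\|Y\|_{\cY_T}.
\]
If $K\delta\le c_0$, Proposition~\ref{pro:W} with $s=N+1$ now gives $\|W\|_{\cW_T}\le C_2\|Y\|_{\cY_T}$. The constants $C_1$ and $C_2$ do not depend on $K$ or $\delta$. We take $K=4C_1(1+C_2)$, and then $\delta$ small.
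\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{pro:boot} and continuity, $\|W\|_{\cW_T}+\|Y\|_{\cY_T}\le K\ep$ for all $T<T^*$. By \eqref{eq:w1} we have $\jb\xi\lesssim(1+t)w$, so $\|(W,Y)(t)\|_{H^{N+1}}\lesssim(1+t)\ep$. Hence $T^*=\infty$.

The field $X=W+Y$ solves \eqref{eq:X}, with $X_{\neq}=Y_{\neq}$ and $X_0=W+Y_0$. The bound \eqref{eq:m1} follows from $w\ge1$, the bound \eqref{eq:m2} from \eqref{eq:rec}, and the bound \eqref{eq:m3} from $w\asymp\jb\xi$ for $k=0$. Since $H^N\subset W^{1,\infty}$, the $L^2$ estimate for the difference of two solutions gives uniqueness in $C([0,T];H^N)\cap L^2_TH^{N+1}$.
\end{proof}

\section{Energy estimates on \texorpdfstring{$W$}{W}}\label{sec:W}

This section proves Proposition~\ref{pro:W}. All functions are independent of $x$, and frequencies are written $\xi=(\eta,l)$. The group velocity in the $y$ direction is
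\begin{equation}\label{eq:g}
g(\xi)=\p_\eta\omega(\xi)=\frac{(\alpha^2-B_\beta)\,\eta\,l^2}{\omega(\xi)\,|\xi|^4}.
\end{equation}
A \emph{triad} is a triple of nonzero vectors with $\xi_1+\xi_2+\xi_3=0$. We write $\int_\Gamma$ for the integral over all triads in $\R\times\Z$, with the measure $\mathrm d\xi_1\mathrm d\xi_2=\mathrm d\xi_1\mathrm d\xi_3=\mathrm d\xi_2\mathrm d\xi_3$. Given a triad and branches $\sigma=(\sigma_1,\sigma_2,\sigma_3)\in\{-1,0,1\}^3$, we put $\omega_j=\omega(\xi_j)$, $g_j=g(\xi_j)$ and
\[
R=\max_j|\xi_j|,\qquad \Psi=\sum_{j=1}^3\sigma_j\omega_j,\qquad D=|\Psi|+R\sum_{i<j}|\sigma_ig_i-\sigma_jg_j|.
\]
Thus $D$ vanishes exactly at the space--time resonances. We also set
\[
A=|\eta_1l_2-\eta_2l_1|.
\]
This is the area of the parallelogram spanned by any two vectors of the triad.

\subsection{The weighted energy and its cubic flux}

All that we need to know about the resonances is contained in the next lemma, which is proved in Appendix~\ref{app}.

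\begin{lem}\label{lem:weight}
There is an even Lipschitz function $\Lambda$ on $\R^2$, with $\Lambda(\xi)\asymp|\xi|$, such that for every triad and every $\sigma\ne(0,0,0)$,
\begin{equation}\label{eq:key}
\min\Big\{\frac{A}{R^2},\ \frac{|\Lambda(\xi_2)-\Lambda(\xi_3)|}{R}\Big\}\lesssim D^{1/2}.
\end{equation}
\end{lem}

Let $L=1+\Lambda^{2s}$ and $\jb{f,f'}_L=\Rea\int L\,\jb{\widehat f,\widehat{f'}}_*\dd\xi$. The associated norm satisfies $\|f\|_L\asymp\|f\|_{H^s}$. For $k=0$, the symbol $\cL$ is skew-adjoint, and the symbol of $\mathbb P_L$ is the orthogonal projection onto $\cV(\xi)$ for $\jb{\cdot,\cdot}_*$. Hence
\[
\frac12\frac{\mathrm d}{\mathrm dt}\|W\|_L^2+\nu\|\na W\|_L^2=\jb{F,W}_L-\jb{(W^2\p_y+W^3\p_z)W,W}_L.
\]
Since $W$ is real, the last term, with its sign, equals
\[
-\Rea\int_\Gamma iL(\xi_3)\big(\eta_2\widehat W^2(\xi_1)+l_2\widehat W^3(\xi_1)\big)\big\langle\widehat W(\xi_2),\overline{\widehat W(\xi_3)}\big\rangle_*.
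\]
Exchanging $\xi_2$ and $\xi_3$ leaves the last factor unchanged. It reverses the sign of the middle factor, because $W$ is solenoidal. Averaging the two expressions leads to the trilinear form
\[
\cT(X,X',X'')=\frac i2\big(L(\xi_2)-L(\xi_3)\big)(\eta_2X^2+l_2X^3)\jb{X',\overline{X''}}_*.
\]
For solenoidal $f_1,f_2,f_3$ we define the following function of the triad:
\[
\cT_\sigma[f_1,f_2,f_3]=\cT\big(\Pi_{\sigma_1}\widehat f_1(\xi_1),\ \Pi_{\sigma_2}\widehat f_2(\xi_2),\ \Pi_{\sigma_3}\widehat f_3(\xi_3)\big).
\]
The energy identity becomes
\begin{equation}\label{eq:en}
\frac12\frac{\mathrm d}{\mathrm dt}\|W\|_L^2+\nu\|\na W\|_L^2=\jb{F,W}_L+\Rea\sum_\sigma\int_\Gamma\cT_\sigma[W,W,W].
\end{equation}

\begin{lem}\label{lem:T}
For every $\sigma$, we have $\big|\cT_\sigma[f_1,f_2,f_3]\big|\lesssim R^{2s+1}\min\{1,D^{1/2}\}\prod_j|\widehat f_j(\xi_j)|$.
\end{lem}

\begin{proof}
If $\sigma_1=0$, then $\cT_\sigma=0$, because $v=0$ on the range of $\Pi_0$. Let $\sigma_1\ne0$. By \eqref{eq:v}, $|\eta_2X^2+l_2X^3|\le A|X|/|\xi_1|$ for $X\in\cV(\xi_1)$. Therefore
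\[
\big|\cT_\sigma[f_1,f_2,f_3]\big|\lesssim R^{2s-1}\,\frac{A}{|\xi_1|}\,|\Lambda(\xi_2)-\Lambda(\xi_3)|\prod_j|\widehat f_j(\xi_j)|.
\]
We have $A/|\xi_1|\le R$. Since $\Lambda$ is even and Lipschitz, we also have $|\Lambda(\xi_2)-\Lambda(\xi_3)|\lesssim|\xi_1|$. So the coefficient is at most a constant times $R^{2s+1}$ times the left side of \eqref{eq:key}. That side is $\lesssim D^{1/2}$, and it is at most $1$ because $A\le R^2$.
\end{proof}

\subsection{A trilinear estimate}

For $\vartheta>0$ define
\[
\cK_\sigma=\frac{R^{2s+1}\min\{1,D^{1/2}\}}{(\vartheta^2R^2+\Psi^2)^{1/2}}.
\]

\begin{lem}\label{lem:tri}
For $s>1$ and every $\sigma$, uniformly in $\vartheta>0$,
\begin{align}
\int_\Gamma\cK_\sigma\prod_j|\widehat f_j(\xi_j)|&\lesssim\vartheta^{-1}\prod_j\|f_j\|_{H^s},\label{eq:t1}\\
\int_\Gamma\frac{\cK_\sigma}{R}\prod_j|\widehat f_j(\xi_j)|&\lesssim\vartheta^{-1/2}\prod_j\|f_j\|_{H^s}.\label{eq:t2}
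\end{align}
\end{lem}

\begin{proof}
The kernel is unchanged by permutations of the pairs $(\xi_j,\sigma_j)$. We may therefore restrict the integrals to triads in which $\xi_1$ is the shortest vector. There $R/2\le|\xi_2|,|\xi_3|\le R$. In particular $\cK_\sigma\lesssim\vartheta^{-1}|\xi_2|^s|\xi_3|^s$, and \eqref{eq:t1} follows from $\|\widehat f_1\|_{L^1}\lesssim\|f_1\|_{H^s}$.

We turn to \eqref{eq:t2}. The difference $|\sigma_2g_2-\sigma_3g_3|$ is at most the sum of the other two differences in $D$. Hence $\cK_\sigma/R\lesssim|\xi_2|^s|\xi_3|^s(Q_2+Q_3)$, where
\[
Q_3^2=\frac{|\Psi|+|\xi_3|\,|\sigma_1g_1-\sigma_2g_2|}{\vartheta^2|\xi_3|^2+\Psi^2}\,\mathbf 1_{|\eta_1|\le|\xi_3|}
\]
and $Q_2$ is obtained by exchanging the indices $2$ and $3$. By symmetry it is enough to treat $Q_3$.

Fix $\xi_3$ and $l_1$, and regard $\xi_2=-\xi_1-\xi_3$ and $\Psi$ as functions of $\eta_1$. Apart from at most two points, where $\xi_1$ or $\xi_2$ vanishes, $\Psi$ is smooth and $\Psi'=\sigma_1g_1-\sigma_2g_2$.

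We claim that $\Psi$ takes each value at most eight times, with at most four exceptional values. Indeed, $\sigma_1\omega_1+\sigma_2\omega_2=\tau$ implies
\[
|\xi_1|^4|\xi_2|^4\Big[\big(\tau^2-\sigma_1^2\omega_1^2-\sigma_2^2\omega_2^2\big)^2-4\sigma_1^2\sigma_2^2\omega_1^2\omega_2^2\Big]=0.
\]
Since $|\xi_j|^2\omega_j^2=\alpha^2\eta_j^2+B_\beta l_j^2$, the left side is a polynomial in $\eta_1$ of degree at most eight. Its coefficient of $\eta_1^8$ is a monic quartic in $\tau$, and this proves the claim.

We bound the first part of $Q_3^2$ pointwise by $1/(2\vartheta|\xi_3|)$. In the second part we use $\Psi$ as the variable of integration. This gives
\begin{equation}\label{eq:slice}
\int_\R Q_3^2\dd\eta_1\le\frac{2|\xi_3|}{2\vartheta|\xi_3|}+8\int_\R\frac{|\xi_3|\dd\tau}{\vartheta^2|\xi_3|^2+\tau^2}=\frac{1+8\pi}{\vartheta}.
\end{equation}
Write $a_j=|\xi_j|^s|\widehat f_j(\xi_j)|$ for $j=2,3$. By the Cauchy--Schwarz inequality, \eqref{eq:slice} and $\sum_{l_1}\jb{l_1}^{-2}<\infty$,
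\begin{align*}
\int_\Gamma Q_3\,|\widehat f_1(\xi_1)|\,a_2a_3
&\le\Big(\iint\frac{Q_3^2}{\jb{l_1}^{2}}\,a_3^2\dd\xi_1\mathrm d\xi_3\Big)^{1/2}\Big(\iint\jb{l_1}^2|\widehat f_1(\xi_1)|^2a_2^2\dd\xi_1\mathrm d\xi_2\Big)^{1/2}\\
&\lesssim\vartheta^{-1/2}\|f_1\|_{H^1}\|f_2\|_{H^s}\|f_3\|_{H^s}.\qedhere
\end{align*}
\end{proof}

\subsection{The corrected energy}

\begin{proof}[Proof of Proposition~\ref{pro:W}]
Take $\vartheta=\nu^{2/3}$ and define
\[
\mu=\vartheta R+\nu\sum_j|\xi_j|^2-i\Psi,\qquad \cC(f_1,f_2,f_3)=\Rea\sum_\sigma\int_\Gamma\frac{\cT_\sigma[f_1,f_2,f_3]}{\mu}.
\]
By Lemma~\ref{lem:T}, the integrand is bounded by a constant times $\cK_\sigma\prod_j|\widehat f_j(\xi_j)|$.

Let $G=F-\cB(W,W)$. By \eqref{eq:spec}, for each branch $\sigma_j$,
\[
\p_t\Pi_{\sigma_j}\widehat W(\xi_j)=(i\sigma_j\omega_j-\nu|\xi_j|^2)\Pi_{\sigma_j}\widehat W(\xi_j)+\Pi_{\sigma_j}\widehat G(\xi_j).
\]
The three linear coefficients add up to $\vartheta R-\mu$. When we differentiate $\cC(W,W,W)$, the term $-\mu$ cancels the cubic flux in \eqref{eq:en}. So $E=\frac12\|W\|_L^2+\cC(W,W,W)$ satisfies
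\begin{equation}\label{eq:cor}
\frac{\mathrm dE}{\mathrm dt}+\nu\|\na W\|_L^2=\jb{F,W}_L+\Rea\sum_\sigma\int_\Gamma\frac{\vartheta R}{\mu}\,\cT_\sigma[W,W,W]+\cC'(F)-\cC'(\cB(W,W)),
\end{equation}
where $\cC'(f)=\cC(f,W,W)+\cC(W,f,W)+\cC(W,W,f)$. To justify the differentiation, integrate in time on each triad and then integrate over $\Gamma$. All terms are absolutely integrable, by Lemma~\ref{lem:T} and the bounds that follow.

By \eqref{eq:t1} and $\|W\|_{H^s}\le c_0\vartheta$,
\[
|\cC(W,W,W)|\lesssim c_0\|W\|_{H^s}^2,\qquad |\cC'(F)|\lesssim c_0\|W\|_{H^s}\|F\|_{H^s}.
\]
Next, $R^2\le2\sum_{i<j}|\xi_i||\xi_j|$ on every triad. Hence \eqref{eq:t2} gives
\[
\int_\Gamma\Big|\frac{\vartheta R}{\mu}\,\cT_\sigma[W,W,W]\Big|\lesssim\vartheta^{1/2}\|W\|_{H^s}\|\na W\|_{H^s}^2\le c_0\,\nu\|\na W\|_{H^s}^2.
\]
Finally, $R\le|\xi_i|+|\xi_j|$ for any two distinct indices. In each term of $\cC'$ we choose the two indices occupied by $W$. Then \eqref{eq:t2} and the algebra property give
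\begin{align*}
|\cC'(\cB(W,W))|&\lesssim\vartheta^{-1/2}\|W\|_{H^s}\|\na W\|_{H^s}\|\cB(W,W)\|_{H^s}\\
&\lesssim\vartheta^{-1/2}\|W\|_{H^s}^2\|\na W\|_{H^s}^2\le c_0^2\,\nu\|\na W\|_{H^s}^2.
\end{align*}
If $c_0$ is small, it follows that $E\asymp\|W\|_{H^s}^2$ and, from \eqref{eq:cor}, that
\[
\frac{\mathrm dE}{\mathrm dt}+\frac\nu2\|\na W\|_L^2\le C\|W\|_{H^s}\|F\|_{H^s}.
\]
Integration in time and Young's inequality prove the proposition.
\end{proof}

\section{Estimates on \texorpdfstring{$Y$}{Y}}\label{sec:Y}

This section proves Proposition~\ref{pro:Y} by applying Lemma~\ref{lem:duh} to \eqref{eq:Y}. Frequencies are again three-dimensional. We write $\xi=\xi'+\xi''$, and $w,w',w''$ for the values of the weight at $\xi,\xi',\xi''$. Set
\[
\phi=\cA|\widehat Y|,\qquad \phi^*(\xi)=\sup_{0\le t\le T}\phi(t,\xi),\qquad \psi=\jb\xi^Nw|\widehat W|.
\]
By the definition of the norms,
\begin{equation}\label{eq:phi}
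\|\phi^*\|_{L^2_\xi}\le\|Y\|_{\cY_T},\qquad \|\phi\|_{L^2_\xi L^2_T}\le\nu^{-1/6}\|Y\|_{\cY_T},\qquad \sup_{t\le T}\|\psi(t)\|_{L^2_\xi}\le\|W\|_{\cW_T}.
\end{equation}
The symbol of $\mathbb P_L$ has norm one, so
\begin{equation}\label{eq:conv}
\cA\,\big|\widehat{\cB(X',X'')}\big|(\xi)\le\cA(t,\xi)\int\big|\widehat{U'}(\xi')\cdot\xi''_L\big|\,\big|\widehat{X''}(\xi'')\big|\dd\xi'.
\end{equation}
We split this integral according to whether $k'k''$ vanishes.

\subsection{Self-interactions of nonzero modes}

Let $k'k''\ne0$. This occurs only for $X'=X''=Y$. We separate the $y$ component of the scalar product and use \eqref{eq:damp} and \eqref{eq:w1}:
\[
\big|\widehat{U'}(\xi')\cdot\xi''_L\big|\le\Big(|k'',l''|+\frac{|k',l'|}{|\xi'_L|}\,|\xi''_L|\Big)|\widehat Y(\xi')|\le\frac{2(1+t)}{|\xi'_L|}\,w'w''\,|\widehat Y(\xi')|.
\]
For the first term in the bracket we used $1\le(1+t)w'/|\xi'_L|$. Since $w\le\jb{\xi_L}$, this part of \eqref{eq:conv} is at most
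\begin{equation}\label{eq:ker}
2\int_{k'k''\ne0}\frac{\jb\xi^N}{\jb{\xi'}^N\jb{\xi''}^N}\,\frac{(1+t)\jb{\xi_L}}{|\xi'_L|}\,e^{-\rho t}\,\phi(t,\xi')\phi(t,\xi'')\dd\xi'.
\end{equation}

\emph{Case 1: $|\xi'|\le|\xi''|$.} By \eqref{eq:damp} we have $(1+t)/|\xi'_L|\le3|\xi'|$. So this region contributes $\lesssim\jb{\xi_L}h_{\mathrm{low}}$ to \eqref{eq:ker}, where $h_{\mathrm{low}}=(\jb\xi^{1-N}\phi)*\phi$. Since $N-1>3/2$, \eqref{eq:young} and \eqref{eq:phi} give
\begin{equation}\label{eq:low}
\nu^{-1/2}\|h_{\mathrm{low}}\|_{L^2_\xi L^2_T}\lesssim\nu^{-2/3}\|Y\|_{\cY_T}^2.
\end{equation}

\emph{Case 2: $|\xi'|>|\xi''|$.} Now we use $\jb{\xi_L}\le2|\xi'_L|+(1+t)\jb{\xi''}$ and $|\xi'_L|\ge\jb{t-\eta'/k'}$. This region contributes $\lesssim h_{\mathrm{high}}$ to \eqref{eq:ker}, where
\[
h_{\mathrm{high}}(t,\xi)=\int_{k'\ne0}\Big(1+t+\frac{(1+t)^2}{\jb{t-\eta'/k'}}\Big)e^{-\rho t}\,\phi^*(\xi')\,\jb{\xi''}^{1-N}\phi^*(\xi'')\dd\xi'.
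\]
The dependence on time is now explicit. We have $\int_0^\infty(1+t)e^{-\rho t}\dd t\lesssim\nu^{-2/3}$ and $(1+t)^2e^{-\rho t/2}\lesssim\nu^{-2/3}$. Moreover, uniformly in $t_0\in\R$,
\[
\int_0^\infty\frac{e^{-\rho t/2}}{\jb{t-t_0}}\dd t\le\int_{|r|\le\nu^{-1/3}}\frac{\mathrm dr}{\jb r}+\nu^{1/3}\int_0^\infty e^{-\rho t/2}\dd t\lesssim1+|\log\nu|.
\]
Integrating first in time and then applying \eqref{eq:young}, we obtain
\begin{equation}\label{eq:high}
\|h_{\mathrm{high}}\|_{L^2_\xi L^1_T}\lesssim\nu^{-2/3}(1+|\log\nu|)\,\|Y\|_{\cY_T}^2.
\end{equation}
This is the only source of the logarithm in \eqref{eq:small}.

\subsection{Mixed interactions}

Let $k'k''=0$. This covers $\cB(W,Y)$, $\cB(Y,W)$ and the rest of $\cB(Y,Y)$. Since $X'$ is solenoidal, $\widehat{U'}(\xi')\cdot\xi''_L=\widehat{U'}(\xi')\cdot\xi_L$. We also have $w\le2w'w''$ by \eqref{eq:w2}, and $\jb\xi^N\lesssim\jb{\xi'}^N+\jb{\xi''}^N$. At least one of the two factors is $Y$, and it absorbs $e^{\rho t}$. Hence this part of \eqref{eq:conv} is $\lesssim\jb{\xi_L}h_{\mathrm{mix}}$, where
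\[
h_{\mathrm{mix}}=\big(\jb\xi^{-N}\phi\big)*(\phi+\psi)+\phi*\big(\jb\xi^{-N}(\phi+\psi)\big).
\]
By \eqref{eq:young} and \eqref{eq:phi},
\begin{equation}\label{eq:mix}
\nu^{-1/2}\|h_{\mathrm{mix}}\|_{L^2_\xi L^2_T}\lesssim\nu^{-2/3}\big(\|W\|_{\cW_T}+\|Y\|_{\cY_T}\big)\|Y\|_{\cY_T}.
\end{equation}

We now apply Lemma~\ref{lem:duh} with $h_1=Ch_{\mathrm{high}}$ and $h_2=C(h_{\mathrm{low}}+h_{\mathrm{mix}})$. Proposition~\ref{pro:Y} follows from \eqref{eq:low}, \eqref{eq:high} and \eqref{eq:mix}.\hfill$\square$

\appendix

\section{Construction of the energy weight}\label{app}

We prove Lemma~\ref{lem:weight}, using the notation of Section~\ref{sec:W}. Triads are now taken in $\R^2$, so that they can be rescaled. Let $\omega_-<\omega_+$ be the numbers $\alpha$ and $\sqrt{B_\beta}$ in increasing order. They are distinct because $B_\beta\ne\alpha^2$. The function $\omega$ takes its values in $[\omega_-,\omega_+]$, and it equals $\omega_-$ on one coordinate axis and $\omega_+$ on the other.

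The next lemma says that near a space--time resonance, either the triad is almost flat or all three group velocities are of full size. Its first step adapts the compactness argument of \cite[Appendix~B]{HLSWX}. The way of writing $\Psi$ in case (b) is taken from \cite[Section~5.3]{HLSWX}.

\begin{lem}\label{lem:dich}
There is $\kappa=\kappa(\alpha,\beta)>0$ such that, for every triad with $R=1$ and every $\sigma\ne(0,0,0)$,
\[
\kappa A^2\le D\qquad\text{or}\qquad \min_j|\sigma_j|\,|\xi_j|\,|g_j|\ge\kappa.
\]
\end{lem}

\begin{proof}
Suppose not. Then there is a sequence of triads with $R=1$, and of branches $\sigma\ne(0,0,0)$, such that
\begin{equation}\label{eq:contra}
D<\frac{A^2}{n},\qquad \min_j|\sigma_j|\,|\xi_j|\,|g_j|<\frac1n,
\end{equation}
where we suppress the index $n$. Since $A\le1$, we have $D\to0$. After passing to a subsequence, $\sigma$ is fixed, and $\xi_j$ and $\xi_j/|\xi_j|$ converge for each $j$. One vector of the triad has length one, and $g$ is bounded on the unit circle. Since $D\to0$, we may therefore also assume that the three numbers $\sigma_jg_j$ have a common finite limit $c$.

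\emph{Step 1: $c=0$.} Otherwise all $\sigma_j$ are nonzero and $|g_j|\to|c|>0$. By \eqref{eq:contra}, one vector $\xi_h$ then tends to zero. The other two satisfy $\xi_i\to\zeta$ and $\xi_j\to-\zeta$ with $|\zeta|=1$. Since $g$ is odd, $\sigma_ig(\zeta)=c=-\sigma_jg(\zeta)$, and so $\sigma_i=-\sigma_j$. Since $\omega$ is even, $\sigma_i\omega_i+\sigma_j\omega_j\to0$. Thus $\liminf|\Psi|\ge\omega_-$, which contradicts $D\to0$.

\emph{Step 2: $A^2\lesssim D$.} Call $j$ a wave if $\sigma_j\ne0$. For each wave, $|\xi_j||g_j|\to0$ by Step~1. By \eqref{eq:g}, $|\xi||g(\xi)|\asymp|\eta|l^2/|\xi|^3$. Hence the direction of $\xi_j$ tends to a coordinate axis, and $\omega_j$ tends to $\omega_-$ or $\omega_+$. Let $\tau_j\to0$ be the angle between $\xi_j$ and that axis. For large $n$,
\[
\tau_j^2\lesssim|\xi_j||g_j|\le|g_j|,\qquad \tau_j^2\asymp|\omega_j-\lim\omega_j|.
\]
Since $\Psi\to0$ and $0<\omega_-<\omega_+$, only two cases can occur.

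(a) There are exactly two waves $i,j$, and $\lim\omega_i=\lim\omega_j$. The third branch is $0$, so $D\ge|g_i|+|g_j|\gtrsim\tau_i^2+\tau_j^2$.

(b) There are three waves $i,j,h$, with $\sigma_i=\sigma_j=-\sigma_h$, with $\omega_i,\omega_j\to\omega_-$, and with $\omega_h\to\omega_+=2\omega_-$. Then
\[
D\ge|\Psi|=(\omega_i-\omega_-)+(\omega_j-\omega_-)+(\omega_+-\omega_h)\gtrsim\tau_i^2+\tau_j^2,
\]
because all three brackets are nonnegative.

In both cases the directions of $\xi_i$ and $\xi_j$ approach the same axis. Hence $A\le\tau_i+\tau_j\lesssim D^{1/2}$, which contradicts \eqref{eq:contra} for large $n$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:weight}]
With $\kappa$ from Lemma~\ref{lem:dich}, set $\Lambda(0)=0$ and
\[
\Lambda(\xi)=\frac{\kappa\,|\xi|}{\max\{\kappa,\ |\xi||g(\xi)|\}},\qquad \xi\ne0.
\]
The function $|\xi||g(\xi)|$ is even, homogeneous of degree zero, and Lipschitz on the unit circle. So $\Lambda$ is even, homogeneous of degree one and Lipschitz, and $|\xi|\lesssim\Lambda(\xi)\le|\xi|$.

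Both sides of \eqref{eq:key} are invariant under rescaling of the triad, so we may assume $R=1$. If $\kappa A^2\le D$, there is nothing more to prove. Otherwise Lemma~\ref{lem:dich} shows that $|\sigma_j|=1$ and $\Lambda(\xi_j)=\kappa/|g_j|$ for every $j$. Then
\[
|\Lambda(\xi_2)-\Lambda(\xi_3)|=\frac{\Lambda(\xi_2)\Lambda(\xi_3)}{\kappa}\,\big||g_2|-|g_3|\big|\le\frac{|\sigma_2g_2-\sigma_3g_3|}{\kappa}\le\frac D\kappa.
\]
The left side is also at most $1$, so it is at most $(D/\kappa)^{1/2}$. This proves \eqref{eq:key}.
\end{proof}

\end{document}
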